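# Conserving approximations for the Holstein model at strong coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** The charge-density-wave transition temperature of the half-filled Holstein model (on the infinite-dimensional hypercubic lattice) is studied analytically. It is proved that $T_c$ grows at least linearly with the interaction $|U|$ in every conserving approximation truncated at a finite order $N$. For large $N$ there is a spurious transition at $T\approx(4/3\pi^2)(3/4)^N|U|$. Summing the ring diagrams removes this transition, and yields a conserving approximation that is exact through second order and has $T_c\to0$ at strong coupling. Migdal-Eliashberg theory obeys $T_c\le(1+\sqrt3)t^{*2}/4|U|$ at all couplings and phonon frequencies. For slow phonons it approaches four-fifths of the exact strong-coupling result.

## I. INTRODUCTION

An attractive interaction orders a half-filled band in two different ways. At weak coupling the order is a Fermi-surface instability, and $T_c$ rises with $|U|$. At strong coupling the electrons form local pairs that order through virtual hopping, so $T_c$ falls as $1/|U|$. The peak between these limits is seen in Monte Carlo solutions of the infinite-dimensional Holstein model [1], and it provides a basic test of any diagrammatic theory.

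Freericks [2] applied this test to the conserving approximations of Baym and Kadanoff [3]. He found numerically that low-order truncations are accurate at weak coupling but have no peak. Infinite summations, such as Migdal-Eliashberg (ME) theory with dressed phonons [4], have a peak but are less accurate. He also suggested, for the Hubbard model, that a peak appears at very high order. Does any finite order suffice? Must weak-coupling accuracy be given up to obtain the peak?

Later comparisons of low-order and partial summations have been numerical [5,6]. Janiš [7] argued that infinitely many bubbles are needed to move the Hartree instability appreciably, and the full skeleton series is known to be misleading at strong coupling [8]. The limits of ME theory have been examined by adiabatic and variational methods [9]. Rigorous bounds on its $T_c$ exist for superconductivity with a fixed phonon spectrum [10]. None of these works gives the charge-density-wave (CDW) transition temperature at arbitrary order, or bounds it when the phonons are self-consistent. Here both questions are answered in the negative for the Holstein model.

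The Hamiltonian is

$$H=-\frac{t^*}{2\sqrt d}\sum_{\langle jk\rangle\sigma}(c^\dagger_{j\sigma}c_{k\sigma}+{\rm h.c.})+g\sum_jx_j(n_j-1)+\frac12\sum_j(p_j^2+\Omega^2x_j^2),\tag1$$

with $0<\Omega<\infty$ and $u\equiv|U|=g^2/\Omega^2$. The Matsubara frequencies are $\omega_n=(2n+1)\pi T$ and $\nu_l=2l\pi T$. A self-energy diagram with $k$ phonon lines and $L$ closed loops carries the factor $(uT)^k(-2)^L$. Each electron line gives a dressed Green's function $G$, and each phonon line gives $b_l=\Omega^2/(\Omega^2+\nu_l^2)$.

The self energy is local when $d\to\infty$ [11]. At half filling $G_n=-if_n$ and $\Sigma_n=-is_n$, where $f_n$ and $s_n$ are real and odd in $\omega_n$. With $\zeta_n=\omega_n+s_n$, self-consistency requires

$$f_n=\int\frac{d\epsilon}{\sqrt\pi\,t^*}\,e^{-\epsilon^2/t^{*2}}\frac{\zeta_n}{\zeta_n^2+\epsilon^2}.\tag2$$

The standard bounds on the error function [12] allow this to be written as

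$$\frac1{f_n}=\omega_n+s_n+r_nf_n,\qquad \frac{t^{*2}}\pi\le r_n<\frac{t^{*2}}2,\tag3$$

and $r_n=\frac12t^{*2}[1+O(t^{*2}/\zeta_n^2)]$ at large $\zeta_n$. The following abbreviations are used:

$$\chi_l=T\sum_nf_nf_{n+l},\qquad y_n=uTf_n^2,\qquad z=2u\chi_0=2\sum_ny_n,\qquad \bar y=\max_ny_n\le\frac z4.\tag4$$

The bare susceptibility at the zone corner is $f_n/\zeta_n$, and the conserving CDW vertex is the real symmetric matrix $T\Gamma_{mn}=\partial\Sigma_m/\partial G_n$. The transition occurs when the scattering matrix $-T\Gamma_{mn}f_n/\zeta_n$ has a unit eigenvalue on vectors even in frequency [2]. Since $\zeta_nf_n=1-r_nf_n^2$, all such eigenvalues are below one exactly when

$$M_{mn}=(1-r_nf_n^2)\delta_{mn}+|f_m|\,T\Gamma_{mn}\,|f_n|\tag5$$

is positive on even vectors. The solution is then called *stable*. It is *unstable* if $M$ has a negative eigenvalue there. For a given class of solutions, $T_c$ is the lowest temperature above which a stable solution always exists.

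The Hartree term contributes $-2\sqrt{y_my_n}$ to $M$. For a positive diagonal matrix $E$,

$$E_n\delta_{mn}-2\sqrt{y_my_n}\ \text{ is positive if and only if }\ 2\sum_ny_n/E_n<1,\tag6$$

and it has a negative eigenvalue if the sum exceeds one.

The semicircular function $\gamma(\omega;a)=2/(\omega+\sqrt{\omega^2+4a})$, which solves $1=\omega\gamma+a\gamma^2$, will also be needed. For $\gamma_n=\gamma(|\omega_n|;a)$, the substitution $\omega=2\sqrt a\sinh\phi$ gives

$$T\sum_n\gamma_n^2\simeq\frac4{3\pi\sqrt a},\qquad T\sum_n\frac{\gamma_n^2}{1+a\gamma_n^2}\simeq\frac1{\pi\sqrt a},\qquad T\sum_n\gamma_n^4\simeq\frac8{15\pi a^{3/2}}.\tag7$$

The summands are monotone in $|\omega_n|$, so the relative errors are $O(T/\sqrt a)$. Esterlis and Schmalian [13] found that the ME equations without hopping have such a semicircular regime, with $\sqrt a=8u/3\pi$.

Section II treats the truncated and ring-summed approximations for the Holstein model. Section III discusses the Hubbard limit, and Section IV gives the conclusions. Diagrammatic estimates and existence proofs are in the Appendix.

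## II. HOLSTEIN MODEL

Three approximations are considered. The first keeps all skeleton diagrams with at most $N$ phonon lines. Truncations need not preserve causality, so a larger class of solutions is allowed. A solution is called *regular* if

$$0<\omega_nf_n\le1,\qquad \omega_{n+1}^2f_{n+1}\ge\omega_n^2f_n\qquad(n\ge0).\tag8$$

A *causal* Green's function has $f_n=\int dA(\epsilon)\,\omega_n/(\omega_n^2+\epsilon^2)$ for an even probability measure $A$. Every causal solution is regular, because $\omega_nf_n$ increases to one.

The other two approximations sum the ring diagrams:

$$s_n=T\sum_lw_lf_{n-l}-\alpha u^2T^2\sum_{ll'}b_lb_{l'}f_{n-l}f_{n-l'}f_{n-l-l'},\qquad w_l=\frac{ub_l}{1-2ub_l\chi_l}.\tag9$$

The dressed phonon propagator $w_l$ is positive when $z<1$, which is always required. The case $\alpha=1$, with the full conserving vertex, will be called the ring-exchange (RX) approximation. The same diagrams are used in electronic-structure theory [14]. The case $\alpha=0$, with $\Gamma_{mn}=-2u$, is the ME theory of Refs. [2,4].

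The results are as follows.

**(A)** *There is an absolute constant $C$ with the following property. Let $T=\theta u$, with $\varepsilon\equiv CN^{24}\sqrt\theta<\frac12$. Let $\kappa=(t^{*2}+\Omega^2)/u^2$ be sufficiently small (depending on $N$ and $\theta$). Then the order-$N$ approximation has regular solutions. All of them are unstable if $\theta<(1-\varepsilon)\theta_N$, and all are stable if $\theta>(1+\varepsilon)\theta_N$, where*

$$\theta_N=\frac{4}{3\pi^2[(4/3)^N-1]}.\tag{10}$$

In particular, for every $N$ and every fixed $t^*$ and $\Omega$, the ratio $T_c/|U|$ stays bounded away from zero as $|U|\to\infty$. Since $\theta_N$ is exponentially small, Eq. (10) locates a transition with a relative error that vanishes as $N\to\infty$.

**(B)** *If $u>3t^*$ and $T\ge9u\Omega^2/(u^2-9t^{*2})$, the RX approximation has solutions with $f_n>0$ for $n\ge0$, and all of them are stable.*

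**(C)** *ME theory has causal solutions at all $u$, $\Omega$, and $T$. Their transition temperature satisfies*

$$0<T_c\le\min\Big\{\frac u2,\ \frac{1+\sqrt3}4\,\frac{t^{*2}}u\Big\},\tag{11}$$

*and for $\Omega\ll t^*\ll u$,*

$$T_c=\frac{t^{*2}}{5u}\Big[1+O\Big(\frac{\Omega^2}{t^{*2}}+\frac{t^{*2}}{u^2}\Big)\Big].\tag{12}$$

*Truncated approximations.* Put $\delta=N^{22}\sqrt\theta$. Constants in $O(\kappa)$ may depend on $N$ and $\theta$, and $\kappa$ is taken so small that these terms are less than $\sqrt\theta$. All other constants in this derivation are absolute.

When every phonon frequency is zero, the frequency is constant along each electron line. A diagram with $j$ propagators on the open line and $q_1,\dots,q_L$ on the loops then equals

$$(uT)^k(-2)^LG_n^{\,j}\prod_{i=1}^L\sum_mG_m^{q_i},\qquad j+\sum_iq_i=2k-1.\tag{13}$$

Loops with odd $q_i$ vanish. These diagrams therefore contribute $Q(y_n)$ to $f_ns_n$, where $Q$ is a real polynomial of degree $N$ with $Q(0)=0$. The remaining phonon frequencies and the hopping give small corrections (see the Appendix), so Eq. (3) becomes

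$$1=\omega_nf_n+Q(y_n)+O(\kappa)\,y_n,\qquad \omega_nf_n=(2n+1)\pi\sqrt{\theta y_n}\quad(n\ge0).\tag{14}$$

Most coefficients of $Q$ depend on the solution, but the leading one does not. It comes from the loop-free diagrams of order $N$, which all have the same sign and include the fully crossed diagram. It is therefore a nonzero integer.

The ring diagrams contribute $yS$ to $Q(y)$, with $S=1+z+\dots+z^{N-1}$. The other diagrams are controlled by $\eta=\bar y/z$. The Appendix shows that if $(2N)^6\eta\le\frac12$, then

$$|Q(y)-yS|\le2(2N)^{12}\eta\,yS\qquad(0\le y\le\bar y),\tag{15}$$

and, on even vectors,

$$M_{mn}=(1+Sy_n)\delta_{mn}-2\sqrt{y_my_n}+R_{mn},\qquad\|R\|\le2(2N)^{13}\eta\,\bar yS+O(\kappa).\tag{16}$$

The central step is to show that $\eta$ is small for *every* regular solution. It uses the inequalities of Markov and Chebyshev [15]. If a real polynomial of degree $N$ is bounded by $K$ on $[0,Y]$, then its derivative there is bounded by $2N^2K/Y$, and its leading coefficient is bounded by $(K/2)(4/Y)^N$.

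Let $n_0=16N^2$ and $Y=\max_{n\ge n_0}y_n$. For $n\ge n_0$, Eq. (8) gives

$$y_{n+1}\ge y_n\Big(\frac{2n+1}{2n+3}\Big)^4\ge y_n-\frac Y{4N^2}.$$

The sequence descends from $Y$ to zero in steps no larger than $Y/4N^2$. Every point of $[0,Y]$ is thus within this distance of some $y_n$ with $n\ge n_0$. At these points $|Q(y_n)|\le2$, by Eqs. (8) and (14).

If $K$ is the maximum of $|Q|$ on $[0,Y]$, Markov's inequality gives $K\le2+K/2$, so $K\le4$. The two inequalities then yield

$$Y\le8,\qquad |Q(y)|\le8N^2y/Y\quad(0\le y\le Y).\tag{17}$$

Now consider those $n\ge n_0$ for which $(2n+1)\pi\sqrt{8\theta}\le\frac14$. There are at least ${\rm const}/\sqrt\theta$ of them. For each one Eq. (14) gives $Q(y_n)\ge\frac12$, and so $y_n\ge Y/16N^2$. Hence $z\ge{\rm const}\times Y/(N^2\sqrt\theta)$. Equation (8) also bounds the first $n_0$ terms, giving $\bar y\le(2n_0+1)^4Y$. Therefore

$$\eta=O(N^{10}\sqrt\theta).\tag{18}$$

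Equations (14), (15), and (18) imply $1=\omega_nf_n+af_n^2[1+O(\delta)]$, with $a=uTS$. It follows that $\bar yS\le2$ and $|f_n|=\gamma_n[1+O(\delta)]$. Since $T/\sqrt a\le\sqrt\theta$, the sums in Eq. (7) apply:

$$z=\frac{8u}{3\pi\sqrt a}[1+O(\delta)],\qquad 2\sum_n\frac{y_n}{1+Sy_n}=\frac34z\,[1+O(\delta)].\tag{19}$$

In Eq. (16), $\|R\|=O(N\delta)$. By Eq. (6), the solution is unstable for $3z/4>1+O(N\delta)$ and stable for $3z/4<1-O(N\delta)$.

The first relation in Eq. (19) can be written as

$$z^2(1+z+\dots+z^{N-1})=\frac{64}{9\pi^2\theta}[1+O(\delta)].\tag{20}$$

The left side is increasing, with a logarithmic derivative of at most $N+1$. It equals $64/9\pi^2\theta_N$ at $z=4/3$. A relative change of $\theta$ by $CN^2\delta=\varepsilon$ away from $\theta_N$ therefore moves $z$ out of the undecided interval. This proves (A), apart from existence (see the Appendix).

The mechanism is simple. The static phonon broadens the band, as disorder would, and stability requires a width of order $u$. A polynomial $S$ can provide this width at $T\ll u$ only if $z$ is large, while the charge response diverges at $z=4/3$.

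An explicit constant can be given for $N=2$, the approximation used for the Holstein model in Ref. [2]. Here $Q=y(1+z-y)$. Up to $O(\kappa)$, the matrix $M$ has the form (6) with $E_n=1+y_n(1+z-3y_n)$, and $1\le E_n\le2$ by Eqs. (4) and (14). The solution is thus unstable if $z>2.05$.

Take $\theta=1/4\pi^2$ and suppose that $z\le2.05$. Then $1\le(n+\frac12)\sqrt{y_n}+3.05\,y_n+O(\kappa)$. This forces $\sqrt{y_n}\ge0.49,\ 0.37,\ 0.29,\ 0.23$ for $n=0,1,2,3$. Hence $z\ge2.056$, a contradiction. The second-order theory has $T_c\ge|U|/4\pi^2$ at strong coupling.

*Ring summations.* For Eq. (9), define

$$a=Tw_0=\frac{uT}{1-z},\qquad P=\frac{u\Omega^2}T,\qquad B=\frac{t^{*2}+P}2,$$

and write $s_n=(a-\alpha uTy_n)f_n+s_n'$. Since $|\chi_l|\le\chi_0$ and $z<1$, one has $w_l\le u\Omega^2/\nu_l^2$, and so $T\sum_{l\ne0}w_l\le P/12$. Furthermore $\bar y<\frac14$, and

$$\Big(\sum_lb_l\Big)^2-1=\Big(\frac\Omega{2T}\coth\frac\Omega{2T}\Big)^2-1\le\frac{\Omega^2}{4T^2}.$$

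Thus $|s'|$ is bounded by the convolution of $|f|$ with a positive kernel of total weight at most $P/12+P/16<P/6$.

Multiply Eq. (3) by $Tf_n$ and sum over the $2m$ frequencies closest to zero. With $W=2mT$, the Cauchy-Schwarz inequality gives

$$W\le(\pi^2W^3\chi_0/3)^{1/2}+(a+B)\chi_0.$$

Since $\chi_0<1/2u$, this implies $a+B\ge2uW[1-\pi\sqrt{W/6u}\,]$. For $T\le u/8$ one can choose $W$ in $[u/8,u/4]$, where the right side exceeds $u^2/8$. For $T>u/8$ one has $a\ge uT>u^2/8$. In all cases,

$$a+B\ge u^2/8.\tag{21}$$

The RX vertex is found by differentiating Eq. (9). An even variation of $G$ leaves each $\chi_l$ unchanged, because its two terms cancel under $n\to-n-l-1$. On even vectors, therefore,

$$T\Gamma_{mn}=-2uT+(a-3uTy_n)\delta_{mn}+R'_{mn}.$$

The symmetric matrix $R'$ has absolute row sums of at most $P/12+3P/16<P/2$. Also $3uTy_n\le\frac34az(1-z)\le3a/16$. As quadratic forms,

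$$M\ge[1+(\tfrac{13}{16}a-B)f_n^2]\,\delta_{mn}-2\sqrt{y_my_n}.\tag{22}$$

The hypothesis of (B) is equivalent to $B\le u^2/18$. Equation (21) then gives $a\ge5u^2/72$, so $13a/16>B$. The last term of Eq. (22) has norm $z$, and hence $M\ge1-z>0$. This proves the stability asserted in (B).

The RX self energy and vertex are exact through order $U^2$. These are the orders that determine the weak-coupling $T_c$, including its prefactor [2,16]. The RX approximation thus retains the weak-coupling accuracy of the second-order theory, while its $T_c$ vanishes as $|U|\to\infty$.

*Migdal-Eliashberg theory.* Put $v_n=\zeta_nf_n=1-r_nf_n^2$ and $p_n=af_n^2$. By Eq. (6), stability means $2uT\sum_nf_n^2/v_n<1$. Subtracting $z$ and multiplying by $a$ gives the equivalent condition

$$uT>2uT\sum_nf_n^2\,\frac{r_np_n}{v_n}.\tag{23}$$

For a causal solution $\chi_l$, and hence $w_l$, decreases with $|l|$ [see Eq. (A1)]. For $n\ge0$, every term of

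$$s_n=T\sum_{m\ge0}(w_{n-m}-w_{n+m+1})f_m\tag{24}$$

is then nonnegative. Thus $f_n^2/v_n=f_n/\zeta_n\le1/\omega_n^2$, which gives stability for $T>u/2$.

For the second bound, note that

$$\frac1{w_l}-\frac1{w_0}\ge2(\chi_0-\chi_l)=T\sum_m(f_m-f_{m+l})^2.$$

For $l=2n+1$, the term $m=-n-1$ equals $4Tf_n^2$. Therefore $Tw_{2n+1}\le a/(1+4p_n)$. Keeping only $m=n$ in Eq. (24) yields

$$1>v_n>\frac{4p_n^2}{1+4p_n}.\tag{25}$$

Suppose that Eq. (23) fails. Since $z<1$, some $n$ has $p_n>\lambda v_n$, where $\lambda=uT/r_n$. Since $a\ge uT$, one also has $p_n=a(1-v_n)/r_n\ge\lambda(1-v_n)$. Adding the two inequalities gives $p_n>\lambda/2$. Equation (25) now implies

$$\lambda<\frac{p_n}{v_n}<1+\frac1{4p_n}<1+\frac1{2\lambda},$$

so $\lambda<(1+\sqrt3)/2$. Because $r_n<t^{*2}/2$, the upper bound in Eq. (11) follows. Positivity of $T_c$ is shown in the Appendix.

To obtain Eq. (12), take $t^{*2}/10u\le T\le t^{*2}/u$ and let $\delta'=\Omega^2/t^{*2}+t^{*2}/u^2$ be small. Then $B=O(\delta'u^2)$, and Eq. (21) gives $B=O(\delta'a)$. Equation (3) reads

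$$1/f_n=\omega_n+e_n+af_n,\qquad|e_n|\le B\max|f|.$$

At the maximum of $f_n$ this gives $\max f^2\le1/(a-B)$, so $e_n=O(\delta'\sqrt a)$. Since $|\partial_\omega\ln\gamma|\le1/(2\sqrt a)$, it follows that $|f_n|=\gamma_n[1+O(\delta')]$.

To the same relative accuracy, $v_n=1$, $r_n=t^{*2}/2$, and $z=1-uT/a=1$. The first sum in Eq. (7) then gives $\sqrt a=8u/3\pi$. The right side of Eq. (23) becomes

$$2ua\cdot\frac{t^{*2}}2\cdot\frac8{15\pi a^{3/2}}\,[1+O(\delta')]=\frac{t^{*2}}5[1+O(\delta')].$$

Temperatures above $t^{*2}/u$ are covered by Eq. (11), so Eq. (12) is established.

The strong-coupling expansion of the Holstein model [17] gives $T_c\to t^{*2}/4|U|$ at fixed $\Omega$. For slow phonons, ME theory therefore has the correct power of $|U|$ and four-fifths of the correct coefficient.

## III. HUBBARD MODEL

The attractive Hubbard model is the limit $\Omega\to\infty$ of Eq. (1). Result (A) does not apply there, because the static phonon no longer dominates. The second-order theory can nevertheless be reduced to a known problem. The conclusion of this section rests on a published numerical value and is not a proof.

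For a spin-independent Green's function, the second-order self energy is

$$\Sigma(\tau)=U(n_\sigma-\tfrac12)\delta(\tau)-U^2G(\tau)^2G(-\tau).\tag{26}$$

When $T=\theta u$ and $t^*/u\to0$, the hopping drops out of Eqs. (3) and (5). What remains is the complex Sachdev-Ye-Kitaev (SYK) model with coupling $J=u$, whose appearance in skeleton expansions was discussed in Ref. [18]. The Hartree term shifts its chemical potential by $u(n_\sigma-\frac12)$.

Let $\mathcal K(T)$ be the SYK compressibility. The charge susceptibility per spin is then $\mathcal K/(1-u\mathcal K)$, and the solution is unstable when $J\mathcal K>1$. Gu, Kitaev, Sachdev, and Tarnopolsky [19] find numerically that $J\mathcal K(0)\approx1.04$. This indicates that $T_c\propto|U|$ for the second-order Hubbard theory as well, in agreement with the absence of a peak in Ref. [2]. The margin is only a few percent, so a different argument will be needed for this model at general order.

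## IV. CONCLUSIONS

No finite order of the conserving expansion describes the fall of $T_c$ in the half-filled Holstein model. Raising the order reduces the slope of the spurious transition line by a factor of $3/4$ per order, but never removes it. Summing the ring diagrams does remove it, by enforcing $z<1$, and this costs nothing through second order at weak coupling. ME theory has a peak at every phonon frequency, with the explicit bound (11).

These results have several limitations. Result (A) does not exclude further instabilities at larger $\theta$, or a local maximum of $T_c$ before the linear rise. The RX approximation is only qualitatively correct at strong coupling, since its upper bound lies below the exact asymptote when $\Omega<t^*/6$. The doped system and the Hubbard model at general order remain open.

## APPENDIX

*Nonzero phonon frequencies.* Assume $0<\omega_nf_n\le1$, $T=\theta u$, and $\kappa\le1$. Constants here depend on $N$ and $\theta$. The Hartree term involves only $l=0$. In any other skeleton diagram, the open line and every loop have at least two vertices, since otherwise the diagram would contain a self-energy insertion.

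Fix the phonon frequencies. The sum around a loop is at most $(\max|f|)^{q-2}\sum f^2=O(T^{-q})$, by the Cauchy-Schwarz inequality. Bound the first propagator of the open line by $1/|\omega_{n-l}|$ and the others by $1/\pi T$. Now sum over all phonon frequencies, ignoring the conservation constraints and using

$$\sum_{l\ne0}b_l=O(\kappa),\qquad\sum_{l\ne0}\frac{b_l}{|\omega_{n-l}|}=\frac{O(\kappa)}{|\omega_n|}.$$

Terms with a nonzero phonon frequency contribute $O(\kappa)u^2/|\omega_n|$ to $s_n$. The whole of $s_n$ is $O(u^2/|\omega_n|)$, so Eq. (3) gives $|f_n|\ge{\rm const}/|\omega_n|$. Equation (14) follows.

Differentiating a diagram selects one of its $2k-1$ propagators. The same estimate therefore bounds the absolute row sums of the corresponding symmetric part of $M$, and hence its norm, by $O(\kappa)$.

*Counting the static diagrams.* For a diagram other than the Hartree term, let $h=k-L$. Remove each two-vertex loop and join its two phonon lines. This preserves $h$. The reduced diagram has $k'$ phonon lines and $k'-h$ loops, each with at least three vertices. Thus $2k'\ge2+3(k'-h)$, or $k'\le3h-2$. In particular $h\ge1$, and the diagrams with $h=1$ are exactly the rings.

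On $2k'$ labeled vertices there are $(2k'-1)!!$ phonon pairings and $(2k'+1)!$ electron contractions. Each connected diagram occurs $(2k')!$ times, so there are at most $(2k'+1)!!\le(3N)^{k'}$ reduced diagrams. The removed loops can be restored in at most $N^{k'}$ ways. The number of diagrams with a given $h$ is therefore at most $2(3N^2)^{3h}\le(2N)^{6h}$.

For $q\ge2$ one has $2\sum_my_m^{q/2}\le z\bar y^{\,q/2-1}$. By Eq. (13), each diagram contributes to $Q(y)$ at most

$$y\,\bar y^{\,h-1}z^L=y\,\eta^{h-1}z^{k-1}\le y\,\eta^{h-1}S$$

in magnitude. Summing over $h\ge2$ gives Eq. (15).

Differentiating a propagator on the open line gives a diagonal contribution to $M$, bounded by $\bar y\eta^{h-1}S$. Differentiating one on loop $i$ gives a rank-one matrix whose two vectors have entries of magnitude $y_m^{(j+1)/2}$ and $y_n^{q_i/2}$. The product of their norms is at most $(z/2)\bar y^{(j+q_i-1)/2}$. Including the other factors, this matrix has norm at most $\bar y^hz^L\le\bar y\eta^{h-1}S$. Each diagram has fewer than $2N$ propagators.

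For the rings, the diagonal terms sum to $Sy_n$. Their rank-one terms are odd in each frequency and vanish on even vectors. This proves Eq. (16).

*Existence at order $N$.* For a sequence $c_n\in[\frac12,\frac32]$, solve $1=\omega_nf_n+c_nS(z)y_n$ together with Eq. (4). The positive solution is unique, because the $y_n$ do not increase with $z$. It satisfies ${\rm const}\le\omega_nf_n\le1$. Also $f_n$ is comparable to $1/\sqrt a$ for $\omega_n\le\sqrt a$, where $a=uTS\ge T^2/\theta$, so $\eta=O(\sqrt\theta)$.

Equation (2) maps $\zeta>0$ monotonically onto $0<f<\sqrt\pi/t^*$, so $r_n$ can be regarded as a function of $f_n$. Define $c_n'=(s_n+r_nf_n)/af_n$. The preceding estimates give $c_n'=1+O(\delta)$. The map $c\mapsto c'$ is continuous in the product topology, by dominated convergence. The Schauder-Tychonoff theorem provides a fixed point, which solves Eq. (3).

It remains to check the second condition in Eq. (8). One has $1/f_n=\omega_n+Q(uTf_n^2)/f_n+O(\kappa)u$. The middle term increases with $f_n$, because differentiation enlarges the correction in Eq. (15) by at most a factor $2N$. Thus, if $f_{n+1}<f_n$,

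$$\frac1{f_{n+1}}\le\frac1{f_n}+4\pi T\le\Big(\frac{\omega_{n+1}}{\omega_n}\Big)^2\frac1{f_n}.$$

If $f_{n+1}\ge f_n$, the condition is immediate.

*Existence for RX.* Extend $r$ by the value $t^{*2}/\pi$ to $f\ge\sqrt\pi/t^*$. On the closed convex subset of $\ell^2$ with $f_n\ge0$ $(n\ge0)$ and $z\le1$, the quantities $e_n=s_n'-uTy_nf_n+r_nf_n$ are continuous and uniformly bounded. Set $f_n'=\gamma(\omega_n+e_n;a')$, with $a'$ fixed by $a'(1-z[f'])=uT$. There is exactly one such $a'$, because $z[f']$ decreases to zero as $a'$ grows.

The map $f\mapsto f'$ is continuous, and it is compact because $f_n'\le{\rm const}/\omega_n$. It therefore has a fixed point, which has $z<1$ and obeys Eq. (21). Under the hypothesis of (B), at the maximum of $f_n$ one has $s_n\ge(15a/16-P/6)f_n>0$. Hence $1/f_n-r_nf_n>0$ there, so $\max f<\sqrt\pi/t^*$ and the extension of $r$ is not used.

*Existence for ME theory.* The sequences of causal form whose measure $A$ has mass at most one form a compact convex set in the product topology. For each of them the Lehmann representation gives

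$$\chi_l=c\,\delta_{l0}+\int\frac{dm(E)}{E^2+\nu_l^2},\qquad c\ge0,\quad dm\ge0.\tag{A1}$$

For $\mu\in[\mu_0,1/u]$, define $1/w_l=\mu+\nu_l^2/u\Omega^2+2(\chi_0-\chi_l)$. For $l\ne0$ this is a complete Bernstein function of $\nu_l^2$, and the reciprocal of such a function is a Stieltjes function [20]. Thus $w_l$ also has the form (A1). The self energy $T\sum_lw_lG_{n-l}$ then has positive spectral weight, and Eq. (2) returns a causal $f'$.

The continuous map $(f,\mu)\mapsto(f',\max\{\mu_0,1/u-2\chi_0\})$ has a fixed point. Equation (25) holds there with $a=T/\mu$, and it gives $p_n<5/4$. Hence $\chi_0\le T\sum_n\min\{5\mu/4T,\omega_n^{-2}\}$, which vanishes as $\mu\to0$. For small $\mu_0$ the fixed point therefore has $\mu=1/u-2\chi_0>0$, and it solves Eq. (9) with $z<1$.

*Positivity of the ME transition temperature.* Fix $u$ and $\Omega$, set $t^*=1$, and suppose that a stable causal solution exists at some small $T$. Constants below are independent of $T$.

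If $z\ge\frac12$, then $T\sum f_n^2\ge1/4u$, and the frequencies with $|\omega_n|>8u$ supply less than half of this. The Cauchy-Schwarz inequality gives $T\sum f_n^4\ge{\rm const}$, and Eq. (23) then gives $1-z\ge{\rm const}$. So $w_0$ is bounded, whatever the value of $z$.

Since $w_l$ has the form (A1), $\nu_l^2w_l$ increases with $|l|$. Therefore

$$w_{n-m}-w_{n+m+1}\le\frac{4w_0\,\omega_n\omega_m}{(\omega_n+\omega_m)^2}.$$

With $f_m\le\min\{\sqrt\pi,1/\omega_m\}$, Eq. (24) yields $\zeta_n\le{\rm const}\times\omega_n\ln(1/\omega_n)$ for $0<\omega_n\le\frac12$. Then $T\sum_nf_n/\zeta_n\ge{\rm const}\times\ln\ln(1/T)$. This contradicts stability when $T$ is small enough, so $T_c>0$.
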